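\documentclass[12pt]{article}
\usepackage[a4paper, margin=2.3cm]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\conv}{conv}

\title{A Sylvester--Gallai theorem for complex flats of codimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a complex analogue of Hansen's higher-dimensional Sylvester--Gallai theorem:
If a finite set spans $\C\PP^d$, with $d\geq 4$, then it spans a flat of codimension three in which all points of the set but one lie in a smaller flat.
This answers the question whether a bounded codimension suffices over the complex numbers.
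Geelen and Kroeker had found such flats in codimension about $3d/4$, and conjectured that codimension two is enough. Codimension one is impossible, so our bound is within one of the optimum for every $d\geq 4$.
\end{abstract}

\section{Introduction}

Our starting point is the following well-known fact about finite sets in the real plane; see \cite{BM} for a survey.

\begin{theorem}[Sylvester--Gallai]\label{thm:SG}
Every finite non-collinear set in $\R\PP^2$ meets some line in exactly two points.
\end{theorem}

The most naive extension to higher dimensions fails: three points on each of two skew lines span no plane with exactly three of the points.
Motzkin \cite{M} found the right definition.
A \emph{$k$-flat} is a projective subspace of dimension $k$.
It is \emph{ordinary} for a finite set $A$ if it is spanned by points of $A$, and all but one of the points of $A$ in it lie in a $(k-1)$-flat.
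For $k=1$ this is a line with exactly two points of $A$.
Motzkin proved the next theorem for $d=3$, and Hansen \cite{H} proved it for all $d$ in 1965.

\begin{theorem}[Hansen]\label{thm:hansen}
If $d\geq 2$ and $A$ is a finite set that spans $\R\PP^d$, then $A$ has an ordinary hyperplane.
\end{theorem}

Both theorems are false over the complex numbers.
The nine inflection points of a smooth cubic in $\C\PP^2$ form the \emph{Hesse configuration}, in which the line through any two points contains a third.
Serre \cite{S} asked if such examples are confined to the plane, and Kelly \cite{K} showed that they are.

\begin{theorem}[Kelly]\label{thm:kelly}
If $d\geq 3$ and $A$ is a finite set that spans $\C\PP^d$, then $A$ has an ordinary line.
\end{theorem}

Kelly's proof rests on an inequality of Hirzebruch.
Elkies, Pretorius, and Swanepoel \cite{EPS} gave an elementary proof, and also obtained ordinary lines in the quaternionic space $\HH\PP^d$ for $d\geq 4$.

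It is natural to ask how much of Theorem \ref{thm:hansen} survives over $\C$.
Barak, Dvir, Wigderson, and Yehudayoff \cite{BDWY} used rank bounds for design matrices to find an ordinary $k$-flat whenever $d$ is large in terms of $k$, and Dvir, Saraf, and Wigderson \cite{DSW} showed that $d$ may be taken linear in $k$.
Geelen and Kroeker \cite{GK} deduced from Theorem \ref{thm:kelly} that $d\geq 4k-1$ suffices, and they conjectured that $d\geq k+2$ suffices.
(They use the language of matroids, where ranks are one larger than our dimensions. See Kroeker and Lund \cite{KL} for recent work on ordinary lines in that setting.)
The ordinary flats in \cite{BDWY,DSW,GK} have codimension at least a constant fraction of $d$, which leaves open whether there is any complex version of Hansen's theorem with a bounded codimension.

We show that there is one.

\begin{theorem}\label{thm:main}
If $d\geq 4$ and $A$ is a finite set that spans $\C\PP^d$, then $A$ has an ordinary $k$-flat for every $1\leq k\leq d-3$.
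\end{theorem}

The same statement follows over every field of characteristic zero, since the coordinates of $A$ generate a field that embeds in $\C$.
The proof does not use commutativity, and it also gives a version for the quaternions.

\begin{theorem}\label{thm:quat}
If $d\geq 6$ and $A$ is a finite set that spans $\HH\PP^d$, then $A$ has an ordinary $k$-flat for every $1\leq k\leq d-5$.
\end{theorem}

We take our point of view from the work of Cohen and De Zeeuw \cite{CZ} on ordinary cubics.
They fix some of the given points and pass to the parameter space of curves through them, where each remaining point becomes a line.
Their main task is to choose the fixed points so that this space has the right dimension and the lines with several preimages are under control.
We do the same with hyperplanes in place of curves.
An ordinary flat of codimension $s$ then amounts to a choice of fixed points whose parameter space has dimension $s$, together with a hyperplane in that space that has a unique preimage $c\in A$.

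To choose the fixed points, we go through the elements of a suitable basis, and we fix each one unless doing so would make $c$ collide with another point.
The dimension of the parameter space is the number of elements that we skip.
The basis comes from an extremal choice that goes back to Motzkin and Hansen: move along a line from a given point, and stop at the first spanned hyperplane.
On a complex line there is no first point, but we can let a disc grow until it meets a hyperplane.
Each skipped element then yields inequalities between complex numbers, and the new observation is that these inequalities accumulate.
Four skipped elements would give three vectors in an open half-plane with no acute angle between any two, which is impossible.
The idea of turning an extremal choice into a statement about angles in $\C$ or $\HH$ also appears in \cite{EPS}, where the extremal object is a simplex of least volume.

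Theorem \ref{thm:main} falls one dimension short of the conjecture of Geelen and Kroeker, which we do not prove.
It improves their bound for every $k\geq 2$, but for $k=1$ it is weaker than Theorem \ref{thm:kelly}.
For every $d\geq 4$ there are sets spanning $\C\PP^d$ with no ordinary hyperplane (see Remark \ref{rem:examples}), so the least codimension that can be guaranteed is either two or three.

Section \ref{sec:defs} sets up the parameter spaces and describes the effect of fixing one more point.
In Section \ref{sec:real} we use this to give a short proof of Theorem \ref{thm:hansen}, and Section \ref{sec:complex} contains the proofs of Theorems \ref{thm:main} and \ref{thm:quat}.

\section{Definitions and lemmas}\label{sec:defs}

Let $\K$ be one of $\R,\C,\HH$, and let $m\in\{1,2,4\}$ be its dimension over $\R$.
We view $\K$ as a Euclidean space with inner product $\langle x,y\rangle=\mathrm{Re}(\bar x y)$, and recall that $|xy|=|x||y|$.
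Let $V=\K^{d+1}$.
We write scalars to the right of vectors, so that all formulas are valid over $\HH$.

We represent the given points by vectors.
Thus $A$ is a finite spanning set of nonzero vectors in $V$, no two of which are proportional, and we may rescale these vectors when convenient.
For a subspace $G$ and a vector $x$, we write $G+x$ for the subspace generated by $G$ and $x$.
A subspace is \emph{spanned} if it is generated by a subset of $A$; this includes the zero subspace.
A \emph{hyperplane of} a subspace $U$ is a subspace of codimension one in $U$.

Let $G\subsetneq U$ be spanned subspaces; we think of $A\cap G$ as the set of fixed points.
The hyperplanes of $U$ that contain $G$ form a projective space $\mathcal P_G^U$, the \emph{parameter space}, with
\[\dim \mathcal P_G^U=\dim U-\dim G-1.\]
A point $x\in A\cap (U\setminus G)$ determines the hyperplane
\[\varphi_G(x)=\{H\in \mathcal P_G^U : x\in H\}\]
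of the parameter space, and $\varphi_G(x)=\varphi_G(y)$ if and only if $G+x=G+y$.
We call $(G,c)$ an \emph{ordinary pair in $U$} if $c\in A\cap(U\setminus G)$ is the only preimage of $\varphi_G(c)$.
Equivalently,
\[A\cap (G+c)=(A\cap G)\cup\{c\}.\]
This condition does not involve $U$, so an ordinary pair in $U$ is also an ordinary pair in every larger spanned subspace.

\begin{lemma}\label{lem:pairs}
If $(G,c)$ is an ordinary pair in $V$ and $\dim\mathcal P_G^V=s$, then $A$ has an ordinary $k$-flat for every $1\leq k\leq d-s$.
\end{lemma}
\begin{proof}
We have $\dim G=d-s$, so $G$ contains a spanned subspace $G'$ of dimension $k$.
Every point of $A$ in $G'+c$ other than $c$ lies in $(G'+c)\cap G=G'$.
Hence $G'+c$ defines an ordinary $k$-flat.
\end{proof}

We will locate hyperplanes with the help of a reference vector.
Call $p\in U$ \emph{generic in $U$} if it lies in no spanned proper subspace of $U$.
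There are finitely many such subspaces, so generic vectors exist.
If $H$ is a hyperplane of $U$ and $x\in U\setminus H$, we define $z_H(x,p)$ to be the unique scalar $z$ with
\[p\equiv xz \pmod H.\]
For $c\in A\cap(U\setminus G)$, we collect these scalars over the spanned members of the parameter space:
\[Z_G^U(c,p)=\{z_H(c,p) : H\in\mathcal P_G^U \text{ is spanned and } c\notin H\}.\]
If $p$ is generic in $U$, then this finite subset of $\K$ does not contain $0$.

Our proofs are by induction on $\dim U$.
The next lemma lets us descend from $U$ to a hyperplane.

\begin{lemma}\label{lem:generic}
Let $p$ be generic in a spanned subspace $U$, let $H$ be a spanned hyperplane of $U$, and let $a\in A\cap(U\setminus H)$.
Set $z=z_H(a,p)$ and $q=p-az$.
Then $q$ is generic in $H$.
\end{lemma}
\begin{proof}
By the definition of $z$ we have $q\in H$.
If $q$ were in a spanned proper subspace $L$ of $H$, then $p$ would be in the spanned proper subspace $L+a$ of $U$.
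\end{proof}

On the way back from $H$ to $U$, we would like to add $a$ to the fixed points.
This may destroy an ordinary pair.
When it does, the point responsible gives us new spanned hyperplanes, and we can compute where they lie.

\begin{lemma}\label{lem:lift}
In the setting of Lemma \ref{lem:generic}, let $(G,c)$ be an ordinary pair in $H$.
\begin{itemize}
\item[$(a)$] We have $Z_G^H(c,q)\subset Z_{G+a}^U(c,p)\subset Z_G^U(c,p)$.
\item[$(b)$] Suppose that $(G+a,c)$ is not an ordinary pair.
Then, after rescaling, there is a point $b\in A\cap (U\setminus H)$ with
\[b\equiv a+c\lambda \pmod G\]
for some scalar $\lambda\neq 0$.
For every spanned $L\in\mathcal P_G^H$ with $c\notin L$, the subspace $L+b$ is a spanned hyperplane of $U$ that contains neither $a$ nor $c$.
If $w=z_L(c,q)$, then
\begin{equation}\label{eq:ratios}
z_{L+b}(c,p)=w-\lambda z \qquad\text{and}\qquad z_{L+b}(a,p)=z-\lambda^{-1}w.
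\end{equation}
\end{itemize}
\end{lemma}
\begin{proof}
Let $L\in\mathcal P_G^H$ be spanned with $c\notin L$, and let $w=z_L(c,q)$.
Then
\begin{equation}\label{eq:p}
p\equiv az+cw \pmod L.
\end{equation}
The subspace $L+a$ is a spanned hyperplane of $U$ that contains $G+a$.
It meets $H$ in $L$, so it does not contain $c$, and \eqref{eq:p} gives $z_{L+a}(c,p)=w$.
This proves the first inclusion in $(a)$, and the second holds by definition.

For $(b)$, note that $c\notin G+a$, because $(G+a)\cap H=G$.
So the assumption gives a point $b\in A$, different from $c$, that lies in $G+a+c$ but not in $G+a$.
Write $b\equiv a\alpha+c\lambda \pmod G$, where $\lambda\neq 0$.
If $\alpha=0$, then $b$ lies in $G+c$ but not in $G$, which is impossible since $(G,c)$ is an ordinary pair.
Thus $b\notin H$, and we can rescale $b$ to get $\alpha=1$.

Since $b\notin H$, the subspace $L+b$ is a spanned hyperplane of $U$ that meets $H$ in $L$, so it does not contain $c$.
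Modulo $L+b$ we have $a\equiv -c\lambda$, so it does not contain $a$ either.
Substituting $a\equiv -c\lambda$ into \eqref{eq:p} gives the first formula in \eqref{eq:ratios}, and substituting $c\equiv -a\lambda^{-1}$ gives the second.
\end{proof}

\section{Ordinary hyperplanes revisited}\label{sec:real}

In this section $\K=\R$, and we prove Theorem \ref{thm:hansen}.
The outline is that of Hansen \cite{H}: strengthen the statement by placing the ordinary hyperplane relative to a reference point, and apply induction inside an extremal hyperplane.
Nothing later depends on this section, but it shows in the simplest case why it helps to have a set $Z_G^U(c,p)$ that surrounds the origin.

We call a spanned subspace $U$ \emph{dependent} if $|A\cap U|>\dim U$.

\begin{lemma}\label{lem:goodGreal}
Let $p$ be generic in a dependent subspace $U$.
Then there is an ordinary pair $(G,c)$ in $U$ such that $\dim\mathcal P_G^U=1$ and $Z_G^U(c,p)$ contains numbers of both signs.
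\end{lemma}
\begin{proof}
We use induction on $\dim U$, which is at least two.
When $\dim U=2$ we are in the first of the following cases.

\bigskip
\noindent\textbf{Case 1:} No hyperplane of $U$ is dependent.

Let $G\subset U$ be any spanned subspace of codimension two.
For every $c\in A\cap(U\setminus G)$, the points of $A$ in $G+c$ are linearly independent, so $(G,c)$ is an ordinary pair.
Since $U$ is dependent, there are at least three such points $c_1,c_2,c_3$.
No two are proportional modulo $G$, so we can scale them to have $c_1+c_2+c_3\in G$.
Write $p\equiv c_1y_1+c_2y_2+c_3y_3 \pmod G$.
Whenever $\{i,j,l\}=\{1,2,3\}$, we have
\[z_{G+c_j}(c_i,p)=y_i-y_l.\]
In particular the $y_i$ are distinct, and we take $c=c_i$, where $y_i$ is the middle one.

\bigskip
\noindent\textbf{Case 2:} Some hyperplane of $U$ is dependent.

Choose $a\in A\cap U$ outside such a hyperplane.
Among the dependent hyperplanes $H$ of $U$ that do not contain $a$, choose one for which $z=z_H(a,p)$ has the largest absolute value.
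By Lemma \ref{lem:generic} we can apply induction to $H$ and $q=p-az$, which gives a pair $(G,c)$.
If $(G+a,c)$ is an ordinary pair, then it is as required, by Lemma \ref{lem:lift}$(a)$.

Otherwise, take $b$ and $\lambda$ from Lemma \ref{lem:lift}$(b)$.
Since $Z_G^H(c,q)$ contains both signs, we can choose $L$ so that $w=z_L(c,q)$ makes $\lambda^{-1}w$ opposite in sign to $z$.
Then $|z_{L+b}(a,p)|>|z|$ by \eqref{eq:ratios}, so the hyperplane $L+b$ is not dependent.
Hence $(L,b)$ is an ordinary pair, and $\dim\mathcal P_L^U=1$.
The set $Z_L^U(b,p)$ contains the numbers $z_H(b,p)=z$ and $z_{L+a}(b,p)=\lambda^{-1}w$, which have opposite signs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hansen}]
If $A$ is a basis of $V$, then every spanned hyperplane is ordinary.
If not, we apply Lemma \ref{lem:goodGreal} to $U=V$, followed by Lemma \ref{lem:pairs}.
\end{proof}

\section{Ordinary flats in complex space}\label{sec:complex}

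We return to a general $\K$.
Case 1 above breaks down over $\C$, because three complex numbers usually have no middle one.
So we do not try to surround the origin from the start.
We begin with a single scalar, and we let the set $Z_G^U(c,p)$ grow each time a point cannot be fixed.
The following definition describes this growth.

Given scalars $w_0,\mu_1,\ldots,\mu_s\in\K$, define
\[W_0=\{w_0\},\qquad W_i=W_{i-1}\cup\{w-\mu_i : w\in W_{i-1}\}\quad (1\leq i\leq s).\]
We call $W_0\subset\cdots\subset W_s$ a \emph{chain of length $s$} if $0\notin W_s$ and
\begin{equation}\label{eq:ball}
|w-\mu_i|\leq|\mu_i| \qquad\text{for all } 1\leq i\leq s \text{ and } w\in W_{i-1}.
\end{equation}
In words, at each step the current set lies in a ball with the origin on its boundary, and we add the translate of the set that moves the center of this ball to the origin.

We first show that the fixed points can be chosen so that every dimension of the parameter space is accounted for by a step in a chain.

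\begin{lemma}\label{lem:goodG}
Let $p$ be generic in a nonzero spanned subspace $U$.
Then there are an ordinary pair $(G,c)$ in $U$ and a chain $W_0\subset\cdots\subset W_s$ such that
\[s=\dim\mathcal P_G^U \qquad\text{and}\qquad W_s\subset Z_G^U(c,p).\]
\end{lemma}
\begin{proof}
We use induction on $\dim U$.
If $\dim U=1$, then $U$ contains exactly one point $c$ of $A$.
We take $G=0$ and $s=0$, and define $w_0$ by $p=cw_0$.

Now let $\dim U\geq 2$, and pick any $a\in A\cap U$.
Since $a$ extends to a basis of $U$ contained in $A$, some spanned hyperplane of $U$ does not contain $a$.
Among all such hyperplanes $H$, choose one for which $z=z_H(a,p)$ has the largest absolute value, and set $q=p-az$.
By Lemma \ref{lem:generic} and induction, there are an ordinary pair $(G,c)$ in $H$ and a chain $W_0\subset\cdots\subset W_t$ with
\[t=\dim\mathcal P_G^H\qquad\text{and}\qquad W_t\subset Z_G^H(c,q).\]
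There are two cases, according to whether $a$ can be added to the fixed points.

\bigskip
\noindent\textbf{Case 1:} The pair $(G+a,c)$ is ordinary.

We have $\dim\mathcal P_{G+a}^U=t$, and $W_t\subset Z_{G+a}^U(c,p)$ by Lemma \ref{lem:lift}$(a)$.
So we can use the pair $(G+a,c)$ with the same chain.

\bigskip
\noindent\textbf{Case 2:} The pair $(G+a,c)$ is not ordinary.

We keep the pair $(G,c)$.
Since $\dim\mathcal P_G^U=t+1$, we have to extend the chain by one step.
Take $b$ and $\lambda$ from Lemma \ref{lem:lift}$(b)$, and set $\mu_{t+1}=\lambda z$.

Let $w\in W_t$.
Then $w=z_L(c,q)$ for some spanned $L\in\mathcal P_G^H$ with $c\notin L$.
We have $w\in Z_G^U(c,p)$ by Lemma \ref{lem:lift}$(a)$, and $w-\mu_{t+1}\in Z_G^U(c,p)$ by the first formula in \eqref{eq:ratios}.
Therefore $W_{t+1}\subset Z_G^U(c,p)$, and in particular $0\notin W_{t+1}$.

Moreover, $L+b$ is a spanned hyperplane of $U$ that does not contain $a$, so it was a candidate when we chose $H$.
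The second formula in \eqref{eq:ratios} thus gives $|z-\lambda^{-1}w|\leq|z|$.
Multiplying by $|\lambda|$, we get
\[|\mu_{t+1}-w|\leq|\mu_{t+1}|.\]
This is condition \eqref{eq:ball} for $i=t+1$, so $W_0\subset\cdots\subset W_{t+1}$ is a chain.
\end{proof}

What remains is a question in the Euclidean space $\K$, in which the set $A$ and the dimension $d$ no longer appear.

\begin{lemma}\label{lem:chain}
Every chain in $\K$ has length at most $m+1$.
\end{lemma}
\begin{proof}
Suppose that there is a chain of length $s\geq m+2$.
Condition \eqref{eq:ball} is equivalent to $\langle w,\mu_i\rangle\geq\frac12|w|^2$.
The points satisfying it form a convex set, and every $w\in W_{i-1}$ is nonzero.
Hence, for $1\leq i\leq s$ and every $u$ in the convex hull $\conv W_{i-1}$, we have
\begin{equation}\label{eq:inner}
\langle u,\mu_i\rangle\geq\tfrac12|u|^2 \qquad\text{and}\qquad \langle u,\mu_i\rangle>0.
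\end{equation}
Define
\[u_0=w_0,\qquad u_1=w_0-\mu_1-\mu_2,\qquad u_j=\tfrac12(u_0+u_1)-\mu_{j+1}\quad(2\leq j\leq m).\]
We have $u_0\in W_0$ and $u_1\in W_2$.
For $j\geq 2$, the point $u_j$ is the average of $u_0-\mu_{j+1}$ and $u_1-\mu_{j+1}$, which both lie in $W_{j+1}$.
So $u_j\in\conv W_{j+1}$ for all $0\leq j\leq m$.

We claim that $\langle u_i,u_j\rangle\leq 0$ whenever $i<j$, and we prove this by induction on $j$.
For $j=1$, two applications of \eqref{eq:inner} give
\[\langle u_0,u_1\rangle=|u_0|^2-\langle u_0,\mu_1\rangle-\langle u_0,\mu_2\rangle\leq 0.\]
Let $j\geq 2$ and $i<j$.
The cases already proved show that $\langle u_i,u_0+u_1\rangle\leq|u_i|^2$, since at most one of $u_0,u_1$ has index $i$, and any other term is nonpositive.
Since $u_i\in\conv W_j$, we can apply \eqref{eq:inner} to get
\[\langle u_i,u_j\rangle=\tfrac12\langle u_i,u_0+u_1\rangle-\langle u_i,\mu_{j+1}\rangle\leq\tfrac12|u_i|^2-\tfrac12|u_i|^2=0.\]
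This proves the claim.

All of $u_0,\ldots,u_m$ lie in $\conv W_{m+1}$, so by \eqref{eq:inner} they have positive inner product with $\mu_{m+2}$.
We finish with the standard argument for the linear independence of simple roots.
Any $m+1$ vectors in $\K$ are linearly dependent over $\R$, so there are disjoint index sets $I,J$, with $I$ nonempty, and positive real numbers $\alpha_i,\beta_j$ such that
\[\sum_{i\in I}\alpha_iu_i=\sum_{j\in J}\beta_ju_j.\]
Call this vector $v$.
Taking the inner product of the two sides gives $|v|^2\leq 0$, so $v=0$.
But the left side shows that $\langle v,\mu_{m+2}\rangle>0$, a contradiction.
\end{proof}

Our two theorems follow by combining these lemmas.

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:quat}]
Choose a generic vector $p$ in $V$.
Lemma \ref{lem:goodG} gives an ordinary pair $(G,c)$ and a chain of length $s=\dim\mathcal P_G^V$.
By Lemma \ref{lem:chain}, we have $s\leq 3$ if $\K=\C$, and $s\leq 5$ if $\K=\HH$.
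By Lemma \ref{lem:pairs}, $A$ has an ordinary $k$-flat for every $1\leq k\leq d-s$.
\end{proof}

\begin{remark}\label{rem:examples}
For every $d\geq 4$ there is a finite set spanning $\C\PP^d$ with no ordinary hyperplane.
It is enough to arrange that, in each spanned hyperplane $H$, every point of $A\cap H$ lies on a line with three points of $A\cap H$.

For $d=2j$, take $j$ planes through a point $o$ that together span $\C\PP^d$, and put in each plane a Hesse configuration containing $o$.
If $o\in H$, then the lines joining $o$ to the other points of $A\cap H$ have three points each.
If $o\notin H$, then $H$ meets each plane in a line.
It takes $2j$ independent points to span $H$, so each of these $j$ lines contains two points of $A$, and hence three.

For odd $d\geq 5$, take this example in a $(d-3)$-flat, and add a Hesse configuration in a disjoint plane.
A spanned hyperplane then contains one of the two parts together with a spanned hyperplane of the other.
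\end{remark}

\section{Conclusion}

We have shown that passing from $\R$ to $\C$ costs at most two dimensions in Hansen's theorem, however large $d$ is.
By Remark \ref{rem:examples} it costs at least one, and the conjecture of Geelen and Kroeker is that it costs exactly one.

The remaining gap cannot be closed by improving Lemma \ref{lem:chain}, since
\[w_0=2,\qquad \mu_1=1,\qquad \mu_2=1+i,\qquad \mu_3=2-2i\]
defines a chain of length three in $\C$.
The loss occurs at the start of the proof of that lemma, where we spend two steps to obtain the first pair of vectors with a non-acute angle, while each later vector takes only one step.
Over $\R$ the same loss is avoided in Lemma \ref{lem:goodGreal}, by working with dependent hyperplanes and allowing the distinguished point to change from $c$ to $b$.
We have not found a way to do this over $\C$.
The first obstacle is a line with three points, where the numbers $y_1,y_2,y_3$ from Case 1 of that lemma may form an acute triangle.

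One could also try to finish as in \cite{CZ}, with a Sylvester--Gallai theorem inside the parameter space.
If $\mathcal P_G^V$ has dimension three, then the dual of Theorem \ref{thm:kelly} gives a line that lies on exactly two of the planes $\varphi_G(x)$.
This yields an ordinary flat of codimension two provided that one of those two planes has a unique preimage.
Our proof guarantees only one plane with a unique preimage, and that plane need not contain such a line.
A way to choose the fixed points that protects many points at once might therefore settle the conjecture.

\end{document}
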